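\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}_m}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Optimal Structure Recovery in Exponential Family\\ Graphical Models via Pairwise Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential family graphical models extend Ising and Gaussian Markov random fields to counts, waiting times and other kinds of data. We study how many samples are needed to recover their graphs. For a model with $p$ nodes, maximum degree $d$ and smallest edge weight $\tmin$, we give a convex M-estimator that succeeds with $O((\tmin^{-2}+d^2)\log p)$ samples when the variables have exponential tails and the local fields are bounded in mean. It needs no incoherence or eigenvalue condition, and it does not use the base measure. If the $\ell_1$ width of the model is bounded, the sample size is $O(\tmin^{-2}\log p)$, which is minimax optimal. For Ising models of width $W$ and $\tmin\le1$, we determine the minimax sample size up to absolute constants: it is $e^{4W}\tmin^{-2}\log p$, and a polynomial-time test attains it. For Poisson models we determine the exponential rate of growth in the width.
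\end{abstract}

\section{Introduction}

An undirected graphical model records the conditional independences among many variables in a graph, and a basic task is to recover this graph from independent samples. Most of the theory concerns binary or Gaussian data. To reach other kinds of data, \citet{YRAL}, building on \citet{Besag}, studied the models in which each variable, given the rest, follows a univariate exponential family. These include the Poisson and exponential graphical models. How many samples does it take to recover the graph of such a model?

Let $p$ be the number of nodes, $d$ the maximum degree and $\tmin$ the smallest absolute edge weight. The main theorem of \citet{YRAL} shows that node-wise $\ell_1$-penalized likelihood recovers the graph once
\begin{equation}\label{eq:old}
 n\;\gtrsim\;\big(d\,\tmin^{-2}+d^2\log^2\max\{n,p\}\big)\log p .
\end{equation}
It assumes an eigenvalue condition (C1), an incoherence condition (C2), a moment condition (C3) and a smoothness condition (C4). Incoherence is hard to check, and the estimator can fail without it \citep{BM}. Moreover, the last part of (C3) requires $\E e^{\eta X_r^2}<\infty$ for some $\eta>0$, which no Poisson or exponential graphical model satisfies.

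Later work has gone in two directions. For general families, \citet{YNL} removed incoherence and allowed unknown base measures, under a sparse eigenvalue condition and with $n\gg d^2\log^9p$. Guarantees free of matrix conditions are known for finite alphabets \citep{KM,WSD,VML} and for bounded continuous variables \citep{SSW}. For unbounded variables, \citet{RMVL} proposed an estimator without a sample bound, and \citet{SJMVL} proved bounds for score matching that are polynomial in $p$.

For Ising models, \citet{Bresler} gave an efficient method for all graphs of bounded degree. The best bounds since then are of two kinds. In terms of the width $W$, the largest $\ell_1$ norm of the parameters at a node, they have the form $e^{O(W)}\tmin^{-4}\log p$ \citep{KM,WSD,VML}. For instance, \citet{WSD} obtain $W^2e^{12W}\tmin^{-4}\log p$. Interaction screening \citep{VMLC,LVMC} needs $\mathrm{poly}(d)\,e^{6\gamma}\tmin^{-2}\log p$ samples, where $\gamma\ge W$ is the degree times the largest coupling, plus the largest field. \citet{SW} showed that the factor $\tmin^{-2}\log p$ and some exponential dependence on the width are necessary. \citet{LVMC} record the optimal exponent as an unknown number between $1$ and $4$.

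Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by
\[
 n\;\gtrsim\;\big(\tmin^{-2}+d^2\big)\log p
\]
for every exponential family. It assumes exponential tails and a scalar non-degeneracy condition, and both follow from (C1) and the first part of (C3) in the families treated by \citet{YRAL}. For bounded width the bound becomes $\tmin^{-2}\log p$, and we prove a matching lower bound. To our knowledge this rate is new even for Ising models. We then determine the dependence on the width. For Ising models, Theorem~\ref{thm:ising} shows that the minimax sample size is $e^{4W}\tmin^{-2}\log p$ up to absolute constants, so the optimal exponent is $4$. For Poisson models with base rate $\mu$, Theorem~\ref{thm:poisson} shows that the dependence is $e^{2\mu W}$ up to a factor $(1+W)^2$.

The method is to fit two nodes at a time. With only an $\ell_1$ bound, a regression has excess risk of order $\sqrt{\log p/n}$. Earlier analyses bound the \emph{square} of the error in an edge weight by the excess risk, and this is the origin of $\tmin^{-4}$. For our loss a sign symmetry makes the weight joining the two nodes orthogonal to all other parameters. Its error is then bounded by the excess risk itself.

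Several ingredients come from earlier work. The loss is a two-node version of the interaction screening objective of \citet{VMLC}. We smooth it in the spirit of \citet{Catoni} and analyze it through self-concordance as in \citet{Bach}. Comparing two samples to cancel the base measure is used by \citet{YNL}, and duplicate variables are classical in statistical mechanics \citep{Ginibre}. \citet{RSZZ} regress pairs of nodes in Gaussian models and use the capped $\ell_1$ notion of degree adopted below. That orthogonality squares the nuisance error is the principle of debiased estimation \citep{CCDDHNR}. Our Ising test combines the doubly robust odds ratio score \citep{Chen,TRR}, calibration losses of the kind in \citet{GT}, and multiplicative weights as in \citet{KM}.

\section{Exponential Family Graphical Models}

Let $V=\{1,\dots,p\}$. We consider distributions on $\R^p$ of the form
\begin{equation}\label{eq:model}
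 P(dx)\;\propto\;\exp\Big\{\sum_{r<t}\theta^*_{rt}x_rx_t\Big\}\prod_{r\in V}\nu_r(dx_r),
\end{equation}
where $\theta^*_{rt}=\theta^*_{tr}$, $\theta^*_{rr}=0$, and the $\nu_r$ are $\sigma$-finite measures. The pairwise model of \citet{YRAL} is the case $\nu_r(dx)=e^{\theta^*_rx}\nu(dx)$, where $\nu$ is the base measure of a univariate exponential family. The edge set is $E^*=\{(r,t):\theta^*_{rt}\neq0\}$, and $\tmin$ denotes a lower bound on the nonzero $|\theta^*_{rt}|$. The \emph{local field} at node $r$ is $f_r=\sum_t\theta^*_{rt}X_t$. The model has \emph{width} at most $W$ if $\sum_t|\theta^*_{rt}|\le W$ for all $r$. The \emph{effective degree} at scale $\epsilon$ is
\[
 d_\epsilon:=\max_r\sum_t\min\{1,|\theta^*_{rt}|/\epsilon\}\;\le\;\min\{d,\,W/\epsilon\}.
\]

\subsection{A Sign Symmetry of Sample Differences}

Let $X,X'$ be independent draws from \eqref{eq:model}, and put $U=X-X'$. For a pair $r\ne t$, define
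\begin{equation}\label{eq:features}
 h=\one\{|U_r|\le1,\ |U_t|\le1\},\qquad \phi_0=\tfrac12U_rU_t .
\end{equation}
Let $\phi_1,\dots,\phi_q$, with $q=2p-4$, be the variables $\frac12U_rU_v$ and $\frac12U_tU_v$ for $v\notin\{r,t\}$. Let $w^*\in\R^{q+1}$ list the corresponding weights $\theta^*_{rt}$, $\theta^*_{rv}$, $\theta^*_{tv}$, and put $H=\ip{w^*,\phi}$.

\begin{proposition}\label{prop:sym}
The measure $e^{-H}\,dP(X)\,dP(X')$ is invariant under exchanging $X_r$ with $X'_r$, and under exchanging $X_t$ with $X'_t$.
\end{proposition}

\begin{proof}
Put $Y=X+X'$. Then $X_uX_v+X'_uX'_v=\frac12(U_uU_v+Y_uY_v)$. So the density of $(X,X')$ with respect to $\bigotimes_u(\nu_u\otimes\nu_u)$ is $e^H$ times a function of $Y$ and $(U_v)_{v\notin\{r,t\}}$. Each exchange preserves that function and the reference measure.
\end{proof}

The two exchanges flip the signs of $U_r$ and of $U_t$. Every $\phi_j$ is odd under one of them, and so is every product $\phi_0\phi_j$ with $j\ge1$. Hence the loss $\E[h\,e^{-\ip{w,\phi}}]$ is stationary at $w^*$, and its Hessian there has no entries linking $w_0$ to the other coordinates.

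\section{Statistical Guarantees on Learning Graphical Model Structures}

Given $n$ samples, we form $m=\lfloor n/2\rfloor$ independent differences and write $\Pm$ for the average over them. The estimator takes an accuracy $\epsilon$, a failure probability $\delta$, and the constants $\kappa,\beta$ of Section~\ref{sec:cond}. Put
\begin{equation}\label{eq:tuning}
 \ell=\log\frac{4p^3}{\delta},\quad \tau=e^{\beta/2}\sqrt{\frac m\ell},\quad
 \lambda_n=60\,\kappa\, e^{\beta/2}\sqrt{\frac\ell m},\quad \psi(s)=\tau\log\Big(1+\frac{e^s}{\tau}\Big).
\end{equation}
The function $\psi$ is a convex, Lipschitz substitute for $e^s$. For a pair $(r,t)$ and a center $\bar w$, we solve
\begin{equation}\label{eq:program}
 \min_{w\in[-\beta,\beta]\times\R^q}\ \Pm\big[h\,\psi(-\ip{w,\phi})\big]+\lambda_n\sum_{j\ge1}|w_j-\bar w_j|
\end{equation}
and keep only the unpenalized coordinate $\widehat w_0$.

The estimator runs in rounds on the same data. Start with $\widehat\theta^{(0)}=0$ and $\epsilon_0=\beta$. While $\epsilon_k>\epsilon$, do the following.
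\begin{enumerate}
\item Soft-threshold: $\bar\theta_{uv}=\operatorname{sign}(\widehat\theta^{(k)}_{uv})\,(|\widehat\theta^{(k)}_{uv}|-\epsilon_k)_+$.
\item For each pair $r<t$, solve \eqref{eq:program} with $\bar w$ read from $\bar\theta$, and set $\widehat\theta^{(k+1)}_{rt}=\widehat\theta^{(k+1)}_{tr}=\widehat w_0$.
\item Set $\epsilon_{k+1}=\epsilon_k/2$.
\end{enumerate}
Let $\widehat\theta$ be the last iterate and $\widehat E=\{(r,t):|\widehat\theta_{rt}|>\epsilon\}$. The procedure solves $O(p^2\log(2+\beta/\epsilon))$ convex programs. It uses neither the $\nu_r$, nor the degree, nor the width.

\subsection{Conditions}\label{sec:cond}

\begin{description}
\item[(A1)] (Tails) There is $\kappa\ge1$ such that $\E e^{|X_r|/\kappa}\le2$ for all $r$.
\item[(A2)] (Non-degenerate pairs) There are $\beta,J>0$ such that every pair $r\ne t$ has $|\theta^*_{rt}|\le\beta$ and $\E[h\,e^{-H}\phi_0^2]\ge J$.
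\end{description}
Condition (A2) asks that any two variables retain some freedom when the others are fixed. It holds whenever the local fields are bounded in mean.

\begin{proposition}\label{prop:J}
Let $\nu_r(dx)=e^{\theta^*_rx}\nu(dx)$, where $\nu\otimes\nu$ gives positive mass to $\{0<|x-x'|\le1\}$. Suppose that \textup{(A1)} holds, and that $|\theta^*_r|\le a_0$, $|\theta^*_{rt}|\le\beta$ and $\E|f_r|\le\kappa_f$ for all $r,t$. Then \textup{(A2)} holds with a constant $J>0$ that depends only on $\nu,\kappa,a_0,\beta,\kappa_f$.
\end{proposition}

The hypothesis on $\nu$ holds for all the standard families. It can be arranged by rescaling the data unless $\nu$ is a point mass.

\paragraph{Remark.}
Consider the Gaussian, Ising, Poisson and exponential models of \citet{YRAL} with bounded node parameters. Then our conditions follow from a subset of theirs, with (C1) read at the population level.

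The first part of (C3) bounds $\E e^{\pm X_r}$, which gives (A1). Condition (C1) gives
\[
 \rho_{\min}\sum_t(\theta^*_{rt})^2\le\E\big[D''(\theta^*_r+f_r)f_r^2\big],\qquad \E f_r^2\le\rho_{\max}\sum_t(\theta^*_{rt})^2,
\]
where $D$ is the univariate log-partition function. The product $D''(\theta^*_r+f_r)f_r^2$ is at most $e^{|\theta^*_r|}$ for Ising and Poisson models, and at most $1$ for exponential models. For Gaussian models its mean is at most $2\E X_r^2+2(\theta_r^*)^2$. So $\sum_t(\theta^*_{rt})^2$ and $\E f_r^2$ are bounded, and Proposition~\ref{prop:J} applies. It also follows that $d\,\tmin^2$ is bounded, so $\tmin^{-2}+d^2$ is at most a constant times the first term of \eqref{eq:old}.

\subsection{Statement of the Sparsistency Result}

\begin{theorem}\label{thm:main}
Consider a model \eqref{eq:model} that satisfies \textup{(A1)} and \textup{(A2)}. Let $\epsilon\in(0,1]$ and $\delta\in(0,1)$. There is an absolute constant $C$ such that, if
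\[
 n\;\ge\;C\,\frac{\kappa^2e^{\beta}}{J^2}\Big(\frac1\epsilon+d_\epsilon\Big)^2\log\frac p\delta ,
\]
then the following hold with probability at least $1-\delta$, for any choice of minimizers in \eqref{eq:program}.
\begin{description}
\item[(a)] \textup{(Uniform estimation)} $\max_{r,t}|\widehat\theta_{rt}-\theta^*_{rt}|\le\epsilon$.
\item[(b)] \textup{(Graph recovery)} If $\tmin>2\epsilon$, then $\widehat E=E^*$ and all edge signs are correct.
\end{description}
\end{theorem}

The $\nu_r$ may differ from node to node, so the theorem covers mixed data. Taking $\epsilon=\min\{1,\tmin/3\}$ gives the following.

\begin{corollary}\label{cor:main}
Under the hypotheses of Proposition~\ref{prop:J}, the graph is recovered with probability at least $1-\delta$ once
\[
 n\ge C'\,(\tmin^{-2}+d^2)\log(p/\delta),
\]
where $C'$ depends only on the constants in that proposition. If the width is at most $W$, one may take $\beta=W$ and $\kappa_f=\kappa W$, and then $n\ge C''\,\tmin^{-2}\log(p/\delta)$ suffices, where $C''=C''(\nu,\kappa,a_0,W)$.
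\end{corollary}

The last rate is optimal in every family that admits a model with a single edge.

\begin{proposition}\label{prop:lower}
Let $\nu$ be a probability measure with $\int e^{|x|/\kappa}d\nu\le2$ and $\iint e^{\theta_0xy}\,d\nu\, d\nu<\infty$ for some $\theta_0\ne0$. Let $p\ge100$ and $0<\tmin\le|\theta_0|/4$. Consider the models with $\nu_r=\nu$ and one edge, of weight $\operatorname{sign}(\theta_0)\tmin$. They satisfy \textup{(A1)} with a constant independent of $p$ and $\tmin$. Any estimator that finds the edge with probability at least $1/2$ in each of them needs $n\ge c\,\tmin^{-2}\log p$, where $c=c(\nu,\kappa,\theta_0)>0$.
\end{proposition}

\subsection{Statistical Guarantees for Gaussian, Poisson and Exponential Models}

\paragraph{Gaussian models.}
Take mean zero, a precision matrix with unit diagonal, and variances at most $\kappa_v$. Then $|\theta^*_{rt}|\le1$. Also $f_r$ is the conditional mean of $X_r$, so $\E|f_r|\le\sqrt{\kappa_v}$. Thus $C(\kappa_v)(\tmin^{-2}+d^2)\log(p/\delta)$ samples suffice, with no assumption on the condition number.

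\paragraph{Poisson and exponential models.}
Here the edge weights are non-positive in the convention of \eqref{eq:model}. Each $X_r$ is therefore stochastically smaller than it would be as an isolated node. So (A1) is automatic when the node parameters lie in a compact subset of the natural parameter space. Every such model of bounded width is recovered from the optimal number $O(\tmin^{-2}\log p)$ of samples.

For Poisson models we can also locate the dependence on the width. Let $\mathcal P$ be the class with $\theta^*_r=\log\mu$ for all $r$, width at most $W$, and nonzero weights in $[-\beta,-\tmin]$.

\begin{theorem}\label{thm:poisson}
There are positive constants $C(\mu,\beta)$ and $c(\mu)$ such that the following hold.
\begin{description}
\item[(a)] One convex program per pair recovers the graph of any model in $\mathcal P$ with probability at least $1-\delta$, once $n\ge C(\mu,\beta)(1+W)^2e^{2\mu W}\tmin^{-2}\log(p/\delta)$.
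\item[(b)] Let $W\ge1$, $\tmin\le\min\{\beta,1/W\}$ and $p\ge\max\{100,(W/\tmin)^2\}$. Any estimator that succeeds with probability at least $1/2$ throughout $\mathcal P$ needs $n\ge c(\mu)\,e^{2\mu W}\tmin^{-2}\log p$.
\end{description}
\end{theorem}

\subsection{Statistical Guarantees for Ising Models}\label{sec:ising}

For spins in $\{0,1\}$ with $|\theta^*_r|\le a_0$, every conditional probability is at least $e^{-a_0-W}/2$, and $|H|\le W$. So (A2) holds with $J=e^{-2a_0-3W}/16$. Theorem~\ref{thm:main} then estimates all edge weights to accuracy $\epsilon$ from $e^{O(a_0+W)}\epsilon^{-2}\log(p/\delta)$ samples, in place of the earlier $\epsilon^{-4}$.

For graph recovery we can determine the sample size completely. We use the customary coding $X\in\{\pm1\}^p$, with $P(x)\propto\exp\{\sum_r\theta^*_rx_r+\sum_{r<t}\theta^*_{rt}x_rx_t\}$, and we count the field toward the width. Let $\mathcal I$ be the class with $|\theta^*_r|+\sum_t|\theta^*_{rt}|\le W$ for all $r$, and with all nonzero edge weights at least $\tmin$ in absolute value.

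\begin{theorem}\label{thm:ising}
There are absolute constants $c,C>0$ such that the following hold whenever $0<\tmin\le\min\{1,W\}$.
\begin{description}
\item[(a)] If $n\ge C\,e^{4W}\tmin^{-2}\log(p/\delta)$, the test below recovers the graph of any model in $\mathcal I$ with probability at least $1-\delta$. It uses $O(np^3)$ arithmetic operations.
\item[(b)] If $p\ge100$, any estimator that succeeds with probability at least $1/2$ throughout $\mathcal I$ needs $n\ge c\,e^{4W}\tmin^{-2}\log p$. If $W\ge3\tmin$, this holds even for models with zero fields and degree at most three.\footnote{The ensemble for the last claim has known edge weights. The claim is therefore incompatible, for large $W$, with the sufficient sample size of order $e^{2W}d\,\tmin^{-2}\log p$ stated for known weights in Theorem~3(a) of the arXiv version of \citet{SW}. We do not use that statement.}
\end{description}
\end{theorem}

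\paragraph{The test.}
Replace $W$ by $\max\{W,20\}$, which affects only $C$. Put
\[
 K=e^W,\qquad L=e^{4W},\qquad \epsilon=10^{-8}\tmin,\qquad \eta=\epsilon/L .
\]
Fix a pair $(r,t)$ and signs $(x_0,y_0)\in\{\pm1\}^2$. Let $I_{++},I_{-+},I_{+-},I_{--}$ indicate the four values of $(x_0X_r,y_0X_t)$, and let $z=(1,X_{V\setminus\{r,t\}})$. Let $\mathcal V$ be the set of vertices of the $\ell_1$ ball of radius $2W$ in $\R^{p-1}$.

We process the samples in order. At step $i$, let $\alpha_i$ be the mean of $\omega\in\mathcal V$ under weights proportional to $\exp\{-\frac{\eta}{2W}\sum_{l<i}g_l\ip{\omega,z_l}\}$. Define $\alpha_i'$ in the same way from the $g'_l$. With $A_i=\ip{\alpha_i,z_i}$, $B_i=\ip{\alpha'_i,z_i}$ and the indicators of sample $i$, set
\begin{gather*}
 a_i=I_{-+}e^{A_i}-I_{++},\qquad b_i=I_{+-}e^{B_i}-I_{++},\qquad c_i=I_{--}e^{A_i+B_i}-I_{++},\\
 g_i=Ka_i+c_i,\qquad g_i'=Kb_i+c_i,\qquad \xi_i=c_i-a_i-b_i .
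\end{gather*}
Let $\widehat T=\frac1n\sum_i\xi_i$. We declare an edge if $|\widehat T|>\tmin/20$ for at least one of the four choices of $(x_0,y_0)$.

The updates have two parts. The terms $Ka_i$ and $Kb_i$ make the typical prediction errors exponentially small in $W$. The term $c_i$ controls the rare occasions on which both predictions are badly wrong. Those errors have size of order $W$, and this cancels the factor $W$ in the regret.

\section{Discussion}

Fitting pairs of nodes gives the optimal sample size for exponential family graphical models of bounded width, without matrix conditions and without knowledge of the base measure. For Ising models it gives the minimax sample size jointly in $p$, $\tmin$ and $W$. The price is one problem for each pair rather than one for each node. We have not tried to optimize constants, and those in Theorem~\ref{thm:ising} are very large.

Two gaps remain. First, Theorem~\ref{thm:poisson} leaves a factor $(1+W)^2$. Second, when $d\,\tmin$ is large we do not prove that the term $d^2$ in Corollary~\ref{cor:main} is necessary. For well-conditioned Gaussian models a better dependence on $d$ is known \citep{Wainwright,RSZZ}. Without such conditions, \citet{KKMR} show under a low-degree conjecture that polynomial-time methods for Gaussian graphs need nearly $d^2\log p$ samples, even for constant edge strength. This suggests that the term may be unavoidable for efficient methods.

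\appendix

\section{Proof of Theorem \ref{thm:main}}

The core of the proof is a lemma about program \eqref{eq:program}. We state it for general features, because we use it again for Poisson models. The quantities $\tau,\lambda_n,\psi$ are as in \eqref{eq:tuning}.

\begin{lemma}\label{lem:screen}
Let $(h,\phi_0,\dots,\phi_q)$ be a random vector with $h\in\{0,1\}$ and $h|\phi_0|\le1$. Let $w^*\in[-\beta,\beta]\times\R^q$, $s=-\ip{w^*,\phi}$ and $Y_j=\max\{1,|\phi_j|\}$. Assume:
\begin{description}
\item[(S1)] $\E[he^s\phi_j]=0$ for $j\ge0$, and $\E[he^s\phi_0\phi_j]=0$ for $j\ge1$;
\item[(S2)] $\E[he^{2s}Y_j^k]\le11\,e^\beta k!\,\kappa^k$ for $j\ge0$ and $k\ge1$;
\item[(S3)] $\E[he^s\phi_0^2]\ge J\ge2\lambda_n$.
\end{description}
Given $m$ independent copies, with probability at least $1-4(q+1)e^{-\ell}$, for every center $\bar w$ every minimizer of \eqref{eq:program} satisfies
\[
 |\widehat w_0-w^*_0|\le\frac{\lambda_n}{J}(1+4b),\qquad\text{where } b=\sum_{j\ge1}|\bar w_j-w^*_j| .
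\]
\end{lemma}

We first check the hypotheses for the features \eqref{eq:features}, where $s=-H$. Exchanging at both $r$ and $t$ turns $H$ into $\theta^*_{rt}U_rU_t-H$ and leaves $hY_j^k$ unchanged. So Proposition~\ref{prop:sym} gives
\[
 \E[he^{-2H}Y_j^k]=\E\big[h\,e^{-\theta^*_{rt}U_rU_t}Y_j^k\big]\le e^\beta\,\E[hY_j^k].
\]
On $\{h=1\}$ we have $Y_j\le1+|X_v|+|X'_v|$ for a single node $v$. By (A1), $\E[he^{Y_j/\kappa}]\le4e<11$, which gives (S2). The integrands in (S1) are then integrable, and they have mean zero because each is odd under one of the two exchanges.

For $C$ large enough, the assumption on $n$ gives
\begin{equation}\label{eq:contract}
 \lambda_n\big(\epsilon^{-1}+16\,d_\epsilon\big)\le J/2 .
\end{equation}
Since $\epsilon\le1$, (S3) follows from this and (A2). By a union bound, the conclusion of the lemma holds for all pairs with probability at least $1-4p^3e^{-\ell}=1-\delta$.

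On this event we show by induction that $\max|\widehat\theta^{(k)}-\theta^*|\le\epsilon_k$. This is true for $k=0$. Suppose it is true for some $k$ with $\epsilon_k>\epsilon$. Each $\bar\theta_{uv}$ then lies between $0$ and $\theta^*_{uv}$, and within $2\epsilon_k$ of $\theta^*_{uv}$. Hence
\[
 |\bar\theta_{uv}-\theta^*_{uv}|\le\min\{|\theta^*_{uv}|,2\epsilon_k\}\le2\epsilon_k\min\{1,|\theta^*_{uv}|/\epsilon\},
\]
and $b\le4\epsilon_kd_\epsilon$ for every pair. The lemma holds for all centers at once, so it applies to these data-dependent ones. With \eqref{eq:contract} it gives
\[
 \max|\widehat\theta^{(k+1)}-\theta^*|\le\frac{\lambda_n}J\,(1+16\epsilon_kd_\epsilon)\le\epsilon_k\,\frac{\lambda_n}{J}\,(\epsilon^{-1}+16d_\epsilon)\le\epsilon_{k+1}.
\]
This proves (a), and (b) follows at once. \qed

\subsection{Proof of Lemma \ref{lem:screen}}

\emph{Concentration.}
We have $\psi'(s)=e^s/(1+e^s/\tau)$ and $\psi''(s)=e^s/(1+e^s/\tau)^2$. So for $\varphi\in\{\psi',\psi''\}$,
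\[
 0\le\varphi(s)\le\min\{e^s,\tau\},\qquad 0\le e^s-\varphi(s)\le2e^{2s}/\tau .
\]
Let $f$ be one of $\phi_j$, $\phi_0\phi_j$ and $\phi_0^2$, so that $h|f|\le Y_j$, and put $Z=h\varphi(s)f$. By (S2),
\[
 |\E Z-\E[he^sf]|\le22e^\beta\kappa/\tau,\qquad \E|Z|^k\le\tfrac{k!}2\,\sigma^2(\kappa\tau)^{k-2}\quad(k\ge2),
\]
where $\sigma^2=22e^\beta\kappa^2$. Under this moment bound, Bernstein's inequality \citep[Theorem~2.10]{BLM} states that $|\Pm Z-\E Z|\le\sigma\sqrt{2\ell/m}+\kappa\tau\ell/m$ with probability at least $1-2e^{-\ell}$. The bias and the deviation add up to at most
\[
 (22+\sqrt{44}+1)\,\kappa e^{\beta/2}\sqrt{\ell/m}\le\lambda_n/2 .
\]
By (S1) and (S3), with probability at least $1-4(q+1)e^{-\ell}$,
\begin{equation}\label{eq:event}
 \max_{j\ge0}|\Pm[h\psi'(s)\phi_j]|\le\frac{\lambda_n}2,\quad
 \max_{j\ge1}|\Pm[h\psi''(s)\phi_0\phi_j]|\le\frac{\lambda_n}2,\quad
 \Pm[h\psi''(s)\phi_0^2]\ge J-\frac{\lambda_n}2 .
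\end{equation}
The rest of the proof is deterministic.

\emph{The basic inequality.}
Put $\Delta=\widehat w-w^*$, $\|\Delta\|=\sum_{j\ge1}|\Delta_j|$ and $\zeta=-\ip{\Delta,\phi}$. Define
\[
 \mathcal B=\psi(s+\zeta)-\psi(s)-\psi'(s)\zeta\ge0 .
\]
We compare the objective at $\widehat w$ and at $w^*$. The first bound in \eqref{eq:event} and the inequality $\sum_{j\ge1}|\widehat w_j-\bar w_j|\ge\|\Delta\|-b$ give
\begin{equation}\label{eq:basic}
 \Pm[h\mathcal B]+\frac{\lambda_n}2\|\Delta\|\le2\lambda_nb+\frac{\lambda_n}2|\Delta_0| .
\end{equation}

\emph{Optimality in the free coordinate.}
The coordinate $w_0$ is not penalized and $w_0^*$ is feasible. Hence $\Delta_0\,\Pm[h\phi_0\psi'(s+\zeta)]\ge0$. Since $|\psi'''|\le\psi''$, Taylor's formula gives
\[
 |\psi'(s+\zeta)-\psi'(s)-\psi''(s)\zeta|\le\zeta^2\int_0^1(1-y)\,\psi''(s+y\zeta)\,dy=\mathcal B .
\]
Using $h|\phi_0|\le1$ and all three bounds in \eqref{eq:event}, we obtain
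\[
 0\le|\Delta_0|\Big(\frac{\lambda_n}2+\frac{\lambda_n}2\|\Delta\|+\Pm[h\mathcal B]\Big)-\Big(J-\frac{\lambda_n}2\Big)\Delta_0^2 .
\]
With \eqref{eq:basic} this yields $(J-\lambda_n)|\Delta_0|\le\lambda_n(\frac12+2b)$. Since $J-\lambda_n\ge J/2$, the lemma follows. \qed

\section{Proof of Proposition \ref{prop:J}}

Fix $(r,t)$ and let $Z=X_{V\setminus\{r,t\}}$. Put $a(Z)=\theta^*_r+f_r-\theta^*_{rt}X_t$ and $b(Z)=\theta^*_t+f_t-\theta^*_{rt}X_r$. Choose $K\ge8(a_0+\kappa_f+(1+\beta)\kappa)$ so large that the normalized restriction $\bar\nu$ of $\nu$ to $[-K,K]$ satisfies
\[
 v_0:=\iint(x-x')^2\,\one\{|x-x'|\le1\}\,d\bar\nu\,d\bar\nu>0 .
\]
By (A1), $\E|X_r|\le\kappa$. So by Markov's inequality, the event $\mathcal E$ that $|a|,|b|,|X_r|,|X_t|$ are all at most $K$ has probability at least $1/2$.

On $\mathcal E$, the law of $(X_r,X_t,Z)$ has the form
\[
 e^{\theta^*_{rt}xy+a(z)x+b(z)y}\,\bar\nu(dx)\,\bar\nu(dy)\,\varrho(dz)
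\]
for a measure $\varrho$ on $\{|a|,|b|\le K\}$. The exponent is at most $\Gamma=(2+\beta)K^2$ in absolute value, so $\varrho$ has mass at least $e^{-\Gamma}/2$. If both $X$ and $X'$ lie in $\mathcal E$ and $h=1$, then
\[
 |H|=\tfrac12\big|\theta^*_{rt}U_rU_t+U_r(a(Z)-a(Z'))+U_t(b(Z)-b(Z'))\big|\le\Gamma .
\]
Restricting the expectation to this event gives
\[
 \E[he^{-H}\phi_0^2]\ge\tfrac14\,e^{-\Gamma}\,e^{-2\Gamma}\,(e^{-\Gamma}/2)^2\,v_0^2=e^{-5\Gamma}v_0^2/16 . \qquad\qed
\]

\section{Proof of Theorem \ref{thm:poisson}(a)}

We apply Lemma~\ref{lem:screen} to the samples themselves, with $m=n$. Put
\[
 h=\one\{X_r\le1,X_t\le1\},\qquad x=X_r-\tfrac12,\qquad y=X_t-\tfrac12,\qquad z=(1,X_{V\setminus\{r,t\}}).
\]
Let $\phi_0=xy$, and let the other $q=2p-2$ features be the $xz_j$ and $yz_j$. Write $\theta=\theta^*_{rt}$ and $a=\log\mu+\sum_{v\ne t}\theta^*_{rv}X_v$, and define $a'$ likewise for node $t$. On $\{h=1\}$,
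\[
 P(X_r,X_t\mid z)=\omega(z)\,e^{\ip{w^*,\phi}},\qquad \omega(z)=P(X_r=X_t=0\mid z)\,e^{(a+a')/2+\theta/4},
\]
where $\ip{w^*,\phi}=\theta xy+(a+\frac\theta2)x+(a'+\frac\theta2)y$. In particular, $\sum_{j\ge1}|w_j^*|\le2(W+|\log\mu|)$.

For any function $f$ we have $\E[he^sf\mid z]=\omega(z)\sum_{x,y=\pm1/2}f$, which gives (S1). Negating $(x,y)$ in this sum shows that $\E[he^{2s}\mid z]=\E[he^{-2\theta xy}\mid z]\le e^{\beta/2}$. Each $X_v$ is stochastically smaller than a Poisson variable of mean $\mu$, so (S2) holds with some $\kappa=\kappa(\mu)$.

Since $a,a'\le\log\mu$ and $\theta\le0$, we have $P(X_r=X_t=0\mid z)\ge e^{-2\mu}$. Jensen's inequality and $\E X_v\le\mu$ now give
\[
 \E[he^s\phi_0^2]=\tfrac14\E\,\omega(z)\ge\tfrac14\,\mu\,e^{-2\mu-\beta/4}\,e^{-\mu W}=:J .
\]
Take $\bar w=0$. For $C(\mu,\beta)$ large enough, $J\ge2\lambda_n$ and $\lambda_n(1+8W+8|\log\mu|)/J\le\tmin/3$. With probability at least $1-\delta$, all weights are then estimated to within $\tmin/3$. Thresholding at $\tmin/2$ recovers the graph. \qed

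\section{Proof of Theorem \ref{thm:ising}(a)}

Recall that $W\ge20$. Put $\ell=\log(12p^2/\delta)$. For $C$ large enough we have $n\ge L\ell/\epsilon^2$, that is, $\ell/(\eta n)\le\epsilon$.

Fix a pair and a choice of signs. Let $p_{++},\dots,p_{--}$ be the conditional probabilities of the four cells given $z$. Then
\[
 p_{-+}=p_{++}e^{-A},\qquad p_{+-}=p_{++}e^{-B},\qquad p_{--}=p_{++}R\,e^{-A-B},\qquad R=e^{4x_0y_0\theta^*_{rt}} .
\]
Here $A$ and $B$ are linear in $z$, with coefficient vectors of $\ell_1$ norm at most $2W$. Put $u_i=A_i-A(z_i)$ and $v_i=B_i-B(z_i)$, so that $|u_i|,|v_i|\le4W$.

Let $\E_{i-1}$ denote expectation given the first $i-1$ samples. Define a random measure $\M$ by
\[
 \M[f]=\frac1n\sum_i\E_{i-1}\big[p_{++}(z_i)\,f(u_i,v_i)\big].
\]
Its mass is $\pi=P(I_{++}=1)$. With $\chi(u)=u(e^u-1)\ge0$, put
\[
 S=1+\M[e^u+e^v+Re^{u+v}],\qquad T=\M[1-e^u-e^v+Re^{u+v}] .
\]

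\begin{lemma}\label{lem:regret}
With probability at least $1-6e^{-\ell}$, we have $|\widehat T-T|\le2\epsilon S$ and
\begin{equation}\label{eq:regret}
 \M\big[K(\chi(u)+\chi(v))+(u+v)(Re^{u+v}-1)\big]\le32W\epsilon S .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:det}
On the event of Lemma~\ref{lem:regret}, the following hold.
\begin{description}
\item[(i)] If $R\le1200$, then $|\widehat T-\pi(R-1)|\le\frac12\pi|R-1|+\tmin/100$.
\item[(ii)] If $R>1200$ and $\pi\ge1/4$, then $\widehat T\ge1$.
\end{description}
\end{lemma}

By a union bound, both lemmas apply to all pairs and all signs with probability at least $1-\delta$. For a non-edge, $R=1$, so $|\widehat T|\le\tmin/100$ for all four choices of signs. For an edge, some choice has $\pi\ge1/4$, and $|R-1|\ge1-e^{-4\tmin}\ge\frac45\tmin$. Then $|\widehat T|\ge\tmin/10-\tmin/100$ in case (i), and $\widehat T\ge1$ in case (ii). So every decision is correct. Each step of each test takes $O(p)$ operations. \qed

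\subsection{Proof of Lemma \ref{lem:regret}}

Given the past and $z_i$, the variables $a_i,b_i,c_i$ have means
\[
 p_{++}(e^{u_i}-1),\qquad p_{++}(e^{v_i}-1),\qquad p_{++}(Re^{u_i+v_i}-1).
\]
So $T=\frac1n\sum_i\E_{i-1}\xi_i$, and the left side of \eqref{eq:regret} equals $\frac1n\sum_i\E_{i-1}[g_iu_i+g_i'v_i]$.

Since $|A_i|,|B_i|\le2W$, each of $|g_i|,|g_i'|,|\xi_i|$ is at most $L$. The conditional second moment of $g_i$ is
\[
 p_{++}\big\{(K+1)^2+K^2e^{A_i}e^{u_i}+e^{A_i+B_i}Re^{u_i+v_i}\big\}\le L\,p_{++}\big(1+e^{u_i}+Re^{u_i+v_i}\big).
\]
Similar bounds hold for $g'_i$ and $\xi_i$. Thus each of the three sequences satisfies $\frac1n\sum_i\E_{i-1}(\cdot)^2\le LS$.

Let $(Z_i)$ be any adapted sequence with $|Z_i|\le L$. Because $e^y\le1+y+y^2$ for $|y|\le1$, the process $\exp\{\sum_i(\eta Z_i-\eta\E_{i-1}Z_i-\eta^2\E_{i-1}Z_i^2)\}$ is a supermartingale. Hence, with probability at least $1-e^{-\ell}$,
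\[
 \frac1n\sum_i(Z_i-\E_{i-1}Z_i)\le\frac\eta n\sum_i\E_{i-1}Z_i^2+\frac{\ell}{\eta n}.
\]
We apply this to the six sequences
\[
 \xi_i,\qquad -\xi_i,\qquad -\frac{g_iu_i}{4W},\qquad -\frac{g'_iv_i}{4W},\qquad \frac{g_i^2}L,\qquad \frac{(g_i')^2}L .
\]
In each case the right side is at most $\epsilon S+\epsilon\le2\epsilon S$. The first two give $|\widehat T-T|\le2\epsilon S$. The fifth gives $\frac1n\sum_ig_i^2\le3LS$.

Now let $\Phi_i=\sum_{\omega\in\mathcal V}\exp\{-\frac\eta{2W}\sum_{l\le i}g_l\ip{\omega,z_l}\}$. The same bound on $e^y$ gives
\[
 \log(\Phi_i/\Phi_{i-1})\le-\frac{\eta}{2W}\,g_iA_i+\eta^2g_i^2 .
\]
The coefficient vector of $A$ lies in the convex hull of $\mathcal V$, so $\log\Phi_n\ge-\frac\eta{2W}\sum_ig_iA(z_i)$. Also $\Phi_0\le2p$. Therefore
\[
 \frac1n\sum_ig_iu_i\le2W\Big(\frac{\log(2p)}{\eta n}+\frac\eta n\sum_ig_i^2\Big)\le8W\epsilon S .
\]
The third sequence then gives $\frac1n\sum_i\E_{i-1}[g_iu_i]\le16W\epsilon S$. The same argument applies to $g'_iv_i$, and adding the two bounds proves \eqref{eq:regret}. \qed

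\subsection{Proof of Lemma \ref{lem:det}}

Put $N=\M[\chi(u)+\chi(v)]$ and $Q=\M[Re^{u+v}]$. Since $e^u\le e+\chi(u)$, we have
\[
 \M[e^u+e^v]\le6+N,\qquad S\le7+N+Q .
\]
Using $|u+v|\le8W$ in \eqref{eq:regret} gives $KN\le8W(1+Q)+32W\epsilon S\le9W(7+N+Q)$. Since $9W/K\le10^{-3}$,
\begin{equation}\label{eq:N}
 N\le(7+Q)/999\le S/100 .
\end{equation}

\emph{Case} (ii). Suppose that $Q\le20$. Then $N<1/16$. As $\chi\ge1/2$ outside $[-1,1]$, the square $\{|u|,|v|\le1\}$ has mass at least $\pi-2N\ge1/8$. This gives $Q\ge Re^{-2}/8>20$, a contradiction. So $Q>20$, and by \eqref{eq:N},
\[
 \widehat T\ge Q-6-N-2\epsilon(7+N+Q)\ge1 .
\]

\emph{Case} (i). We need two elementary inequalities. The first is
\begin{equation}\label{eq:el1}
 \max\{|u|,|e^u-1|\}\le\tfrac18+32\chi(u).
\end{equation}
It is clear for $|u|\le1/16$. For $|u|>1/16$, both $|u|$ and $|e^u-1|$ exceed $1/32$, and their product is $\chi(u)$. The second is
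\begin{equation}\label{eq:el2}
 |(e^u-1)(e^v-1)|\le\frac2W\chi(u+v)+e^{W/2}\big(\chi(u)+\chi(v)\big).
\end{equation}
If $u,v\le W/2$, then $(e^u-1)^2\le e^{W/2}\chi(u)$ and likewise for $v$, which suffices. Otherwise we may assume $u>W/2$. If $v\ge0$, the left side is at most $e^{u+v}-1\le\frac2W\chi(u+v)$. If $v<0$, it is at most $e^u-1\le\chi(u)$.

Put $\Delta=R-1$ and $G=K(\chi(u)+\chi(v))+R\chi(u+v)\ge0$. The integrand in \eqref{eq:regret} is $G+\Delta(u+v)$. Since $|\Delta|\le1200$ and $32\cdot1200\le K/2$, inequality \eqref{eq:el1} gives $|\Delta(u+v)|\le|\Delta|/4+G/2$. Hence
\[
 \M[G]\le64W\epsilon S+\pi|\Delta|/2 .
\]
Next, we have the identity
\[
 1-e^u-e^v+Re^{u+v}-\Delta=R(e^u-1)(e^v-1)+\Delta(e^u-1)+\Delta(e^v-1).
\]
For $W\ge20$ we have $1200(e^{W/2}+32)\le2K/W$. So by \eqref{eq:el1} and \eqref{eq:el2}, the right side of the identity is at most $2G/W+|\Delta|/4$ in absolute value. Integrating,
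\begin{equation}\label{eq:Tbound}
 |T-\pi\Delta|\le128\epsilon S+\pi|\Delta|/2 .
\end{equation}
It remains to bound $S$. By \eqref{eq:Tbound},
\[
 Q\le T+\M[e^u+e^v]\le1806+128\epsilon S+N .
\]
With $S\le7+N+Q$ and \eqref{eq:N}, this gives $S\le4000$. Finally,
\[
 |\widehat T-\pi\Delta|\le130\epsilon S+\pi|\Delta|/2,\qquad 130\cdot4000\,\epsilon\le\tmin/100 . \qquad\qed
\]

\section{Proofs of the Lower Bounds}

In each proof we choose a reference law $P_0$ and $M\ge\max\{16,\sqrt p\}$ models $P_j\propto e^{g_j}P_0$ with distinct graphs. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence gives
\[
 \mathrm{KL}(P_j\,\|\,P_0)\le\frac{\E_0(e^{g_j}-1)^2}{(\E_0e^{g_j})^2}.
\]
Suppose the right side is at most $\mathcal D$ for all $j$. By Fano's inequality, the average success probability of any estimator is at most $(n\mathcal D+\log2)/\log M$. Success probability $1/2$ therefore requires $n\ge\log p/(8\mathcal D)$. It remains to bound $\mathcal D$.

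\subsection{Proof of Proposition \ref{prop:lower}}

Let $P_0=\nu^{\otimes p}$ and $\theta=\operatorname{sign}(\theta_0)\tmin$. For each pair take $g=\theta X_rX_t$. By convexity, $\E_0e^{4g}\le1+\E_0e^{\theta_0X_rX_t}$. Since $|e^g-1|\le|g|\max\{1,e^g\}$, the Cauchy--Schwarz inequality gives
\[
 \E_0(e^g-1)^2\le\theta^2\,\big(\E_0X_r^4X_t^4\big)^{1/2}\big(1+\E_0e^{4g}\big)^{1/2}.
\]
By Jensen's inequality, $\E_0e^g\ge e^{-|\theta_0|\kappa^2}$. So $\mathcal D=O(\theta^2)$. The Cauchy--Schwarz inequality also bounds $\E_je^{|X_r|/(2\kappa)}$ by a constant, which gives (A1). \qed

\subsection{Proof of Theorem \ref{thm:poisson}(b)}

Write $\theta=\tmin$ and $k=\lfloor W/\theta\rfloor-1$. Let $P_0$ consist of $\lfloor p/(k+1)\rfloor\ge\lfloor\sqrt p\rfloor$ disjoint stars, each with $k$ edges of weight $-\theta$. Any remaining nodes are isolated. For each pair of centers $r,t$, take $g=-\theta X_rX_t$. The resulting models lie in $\mathcal P$.

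We have $k(1-e^{-\theta})\ge k\theta-k\theta^2/2\ge W-3$. Summing over the leaves shows that a center $r$ satisfies, for $x\ge1$,
\[
 \frac{P_0(X_r=x)}{P_0(X_r=0)}=\frac{\mu^x}{x!}\exp\{-k\mu(1-e^{-\theta x})\}\le\frac{\mu^x}{x!}\,e^{-\mu(W-3)}.
\]
So $\E_0X_r^2\le C(\mu)e^{-\mu W}$. Since $g\le0$ and the stars are independent, $\E_0(e^g-1)^2\le\theta^2(\E_0X_r^2)^2$. Also $\E_0e^g\ge P_0(X_r=0)\ge e^{-\mu}$. Hence $\mathcal D\le C'(\mu)\,\theta^2e^{-2\mu W}$. \qed

\subsection{Proof of Theorem \ref{thm:ising}(b)}

Write $\theta=\tmin\le1$, so that $e^{4\theta}-1\le e^4\theta$. Let $P_0$ have no edges and all fields equal to $W$. For each pair take $g=\theta(1-X_r)(1-X_t)$. This creates an edge of weight $\theta$ and lowers two fields to $W-\theta$, so the model lies in $\mathcal I$. We have $g=4\theta$ with probability at most $e^{-4W}$, and $g=0$ otherwise. Hence $\mathcal D\le e^8\theta^2e^{-4W}$.

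For zero fields, let $P_0$ be a matching with $\lfloor p/2\rfloor$ edges of weight $W-2\theta\ge\theta$. For each two of its edges $\{r,r'\}$ and $\{t,t'\}$, take
\[
 g=\theta\,(X_r-X_{r'})(X_t-X_{t'}).
\]
This adds four edges of weight $\pm\theta$, giving width $W$ and degree three. We have $|g|\le4\theta$, and $\E_0e^g\ge1$ because $\E_0g=0$. Moreover, $g\ne0$ only if both matched pairs disagree, which has probability at most $e^{-4(W-2\theta)}$. Hence $\mathcal D\le e^{16}\theta^2e^{-4W}$. \qed

\end{document}
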